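# How closely binned Wigner samples reproduce particle number statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A histogram $\tilde P_n$ of $|\alpha|^2$, with $\alpha$ sampled from a Wigner function, is a cheap substitute for the particle number distribution $P_n$. It has been argued to be accurate when the Wigner function is smooth on the radial scale $n^{-1/2}$. We show that this condition is insufficient and that the correct scale is $n^{-1/6}$. We prove an explicit bound on the total variation error and construct corrections of the histogram to every order. For all single-mode Gaussian states, we prove that binning becomes exact if and only if the number fluctuations become large compared with the aspect ratio of the Wigner ellipse. Finally, for every multimode state with a non-negative Wigner function and finite energy, samples can be paired with true counts so that they differ by $O(n^{1/3})$ particles per mode. This requires no smoothness, and the exponent is optimal.

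## I. Introduction

A non-negative Wigner function can be sampled like a classical distribution, and averages over the samples give symmetrically ordered moments. Individual samples are often also read as individual experimental runs, which Blakie *et al.* [1] considered plausible for highly occupied fields. For particle counting, this means reporting the integer part of $|\alpha|^2$ as the measured number.

Lewis-Swan, Olsen and Kheruntsyan [2] identified this procedure with replacing the Wigner function of a Fock state by an annulus. They argued that it is valid when the radial inhomogeneity length satisfies $\sqrt n\,l_{\rm inh}\gg1$. They solved the thermal case, and for squeezed coherent states they found numerically that the Bhattacharyya distance scales as $|\beta|^{-2}\sigma_{\rm eff}^{-6}$. Their earlier preprint [3] observed a departure from this scaling at $\sigma_{\rm eff}\sim|\beta|^{-1/3}$, where the oscillations of Schleich and Wheeler [4] set in. The same scale appears in the Airy asymptotics of Wigner functions of eigenstates and spectral projections, due to Berry [5] and to Hanin and Zelditch [6]. We know of no earlier general bound on the distance between the two number distributions.

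We obtain such a bound, together with corrections to all orders (Theorem 1). For Gaussian states we find a necessary and sufficient criterion and derive the fitted scaling law with its constant (Theorem 2). We also exhibit states that meet the criterion of Ref. [2] by an arbitrarily large margin while the error stays above $0.14$. Lastly, we show that the interpretation of Ref. [1] holds for particle counting in every Wigner-positive state, up to an error asymptotically far below shot noise (Theorem 3).

Our use of Carlson's inequality follows the analysis of difference schemes by Brenner and Thomée [7]. The measurement behind Theorem 3 draws on joint quadrature measurements [8] and adaptive homodyne detection [9].

Section II derives the general bound. Section III applies it to Gaussian states, and Sec. IV determines when binning fails for them. Section V treats multimode states without any smoothness assumption.

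## II. Formal derivation

Let $p(x)=\frac12\int_0^{2\pi}W(\sqrt x e^{i\phi})\,d\phi$ be the density of $X=|\alpha|^2$. Then

$$P_n=\int_0^\infty K_n\,p\,dx,\qquad \tilde P_n=\int_n^{n+1}p\,dx,\qquad K_n(x)=2(-1)^ne^{-2x}L_n(4x).\tag{1}$$

We measure the error by the total variation distance $d=\frac12\sum_n|P_n-\tilde P_n|$. The letters $C$ and $c$ denote positive constants.

The $K_n$ form an orthonormal basis of $L^2(0,\infty)$. The standard Laguerre identities read

$$\sum_nK_n(x)z^n=\frac{2e^{-\zeta x}}{1+z},\qquad \zeta=2\,\frac{1-z}{1+z},\quad |z|<1,\tag{2}$$

$$\int_0^\infty K_ne^{Dx}dx=\frac{2}{2-D}\left(\frac{2+D}{2-D}\right)^n,\quad D<2,\tag{3}$$

$$4(x-n-\tfrac12)K_n=(xK_n')'=(n+1)(K_{n+1}-K_n)-n(K_n-K_{n-1}).\tag{4}$$

The uniform Laguerre estimates [10, Lemma 1.5.3] imply, for all $n$ and $x>0$,

$$|K_n(x)|\le C\left(x\,|n+\tfrac12-x|\right)^{-1/4}.\tag{5}$$

By Eq. (3), $K_n$ has mass $1$, mean $n+\frac12$ and variance $\frac14$. With $\varphi(k)=\mathbb Ee^{ikX}$, Eq. (2) gives

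$$\chi(\theta)\equiv\sum_nP_ne^{i\theta(n+1/2)}=\sec(\theta/2)\,\varphi\big(2\tan(\theta/2)\big),\quad|\theta|<\pi.\tag{6}$$

To correct the histogram, write $\nabla a_n=a_{n+1}-a_n$ and define

$$P^{(J)}_n=\sum_{\ell<3J}c_\ell(n)\nabla^\ell\tilde P_n,\qquad \sum_\ell c_\ell(n)v^\ell=\frac{2D}{v(2-D)}\left[\frac{2+D}{(2-D)(1+v)}\right]^n,\tag{7}$$

where $D=\ln(1+v)$. The bracket is $1+O(v^3)$, so $c_\ell$ is a polynomial of degree at most $\ell/3$. The first coefficients are $1,\ 0,\ 1/12,\ (2n-1)/24$. No Laguerre polynomial has to be evaluated.

**Theorem 1.** *Let $p$ be integrable, not necessarily non-negative. If $p\in C^3[0,\infty)$, then*

$$d\le\frac13\int_0^\infty(1+x)\,|p'''(x)|\,dx.\tag{8}$$

*If $J\ge1$ and $p\in C^{3J}[0,\infty)$, then, with $C_J$ depending only on $J$,*

$$\sum_n|P_n-P_n^{(J)}|\le C_J\int_0^\infty(1+x)^J|p^{(3J)}(x)|\,dx.\tag{9}$$

For a density located at $x\sim n$ and varying on a scale $L$, these errors are of order $n/L^3$ and $(n/L^3)^J$. A radial length $l$ corresponds to $L=2\sqrt n\,l$, so the condition for accuracy is $l\gg n^{-1/6}$.

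The proof rests on an estimate for truncated powers.

**Lemma.** *Let $q=3J-1$ and $y=j+\tau\ge0$, with $j$ a non-negative integer and $|\tau|\le\frac12$. Put*

$$T_y(x)=\frac{(x-y)_+^q}{q!},\quad Q_n=\int_0^\infty K_n\frac{(x-y)^q}{q!}dx,\quad a_n=\int_0^\infty K_nT_y\,dx-Q_n\mathbf 1_{n\ge j}.$$

*Then $\sum|a_n|\le C_J(1+y)^J$. For $J=1$, $\sum|a_n|\le0.53j+0.16$.*

*Proof.* We use Carlson's inequality. If $F(\theta)=\sum_{n\in\mathbb Z}a_ne^{i\theta(n+1/2-j)}$ is absolutely continuous with $F(\pi)=-F(-\pi)$, then

$$\sum|a_n|\le(\|F\|\,\|F'\|)^{1/2},\tag{10}$$

with norms in $L^2(-\pi,\pi)$. This follows from Cauchy–Schwarz and $\sum_n[\lambda^2+(n+\frac12)^2]^{-1}\le\pi/\lambda$ by optimizing $\lambda$.

By Eq. (2), $z^{-j}\sum a_nz^n=H-R$, where

$$H=\frac{2z^{-j}e^{-\zeta y}}{(1+z)\zeta^{q+1}},\qquad R=\sum_{n\ge j}Q_nz^{n-j}.$$

Since $Q_n$ is a polynomial in $n$, $R$ is a combination of $(z-1)^{-1},\dots,(z-1)^{-q-1}$. We also have

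$$\sum a_nz^n=\sum_{n<j}Q_nz^n-\frac2{1+z}\int_0^y\frac{(x-y)^q}{q!}e^{-\zeta x}dx,$$

which is analytic at $z=1$. Hence $R$ is the principal part of $H$ there. As $H\to0$ at $z=-1$ from within the disc, $H-R$ is continuous on the closed disc, and $F=e^{i\theta/2}(H-R)$.

Let $\rho=(1+y)^{-1/3}/4$. Since $\ln z+\zeta=O((z-1)^3)$, we have $|H|\le C\rho^{-q-1}$ on $|z-1|=2\rho$. Cauchy's estimates bound $H-R$ and its derivative by $C\rho^{-q-1}$ and $C\rho^{-q-2}$ for $|z-1|\le\rho$. On the rest of the unit circle they give

$$|R|\le C\rho^{-q}|\theta|^{-1},\qquad |\partial_\theta R|\le C\rho^{-q}|\theta|^{-2},$$

while direct differentiation gives

$$|H|\le C|\theta|^{-q-1},\qquad|\partial_\theta H|\le C\big(y|\theta|^{1-q}+|\theta|^{-q-2}\big).$$

Thus $\|F\|\le C\rho^{-q-1/2}$ and $\|F'\|\le C\rho^{-q-3/2}$, and Eq. (10) proves the first claim.

For $J=1$, set $k=2\tan(\theta/2)$ and $\psi=j(k-\theta)$. Then $F=\sec(\theta/2)(f_1+f_2)$, where

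$$f_1=e^{ik\tau}E,\qquad E=\frac{e^{i\psi}-1}{ik^3},\qquad f_2=-\int_0^\tau\frac{(\tau-u)^2}2e^{iku}du.$$

For each piece the right side of Eq. (10) equals $(\|f\|\|\Lambda f\|)^{1/2}$, with norms in $L^2(\mathbb R,dk)$ and $\Lambda f=(1+k^2/4)f'+kf/4$.

If $j=0$, then $f_1=0$. Otherwise put $\eta=j/12$ and $k_0=(2/\eta)^{1/3}\le24^{1/3}$. We have $\psi=\eta k^3(1-\delta)$ with $0\le\delta\le\min(1,3k^2/20)$, and $E=\eta(1-\delta)\int_0^1e^{i\psi t}dt$. Therefore $|E|\le\min(\eta,2/|k|^3)$ and $\|f_1\|\le1.55\,\eta k_0^{1/2}$. From $\Lambda E=3(\eta e^{i\psi}-E)/k-kE/2$ we get

$$|\Lambda f_1|\le\frac{3\eta}{|k|}\min\Big(\frac{\eta|k|^3}2,2\Big)+3\eta\min\Big(\frac{3|k|}{20},\frac1{|k|}\Big)+\Big(\frac12+\frac{|k|}2+\frac{k^2}8\Big)|E|.$$

Taking norms term by term,

$$\|\Lambda f_1\|\le\eta k_0^{-1/2}\big(8.29+3.05k_0^{1/2}+0.775k_0+0.578k_0^2+0.194k_0^3\big)\le25.2\,\eta k_0^{-1/2}.$$

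So $f_1$ contributes at most $0.53j$.

Finally, $\Lambda f_2=-i\int_0^\tau[u(\tau-u)^2/2-(2u-\tau)/4]e^{iku}du$, and the bracket has modulus below $0.135$. Plancherel's theorem gives $\|f_2\|\le0.1$ and $\|\Lambda f_2\|\le0.24$, so $f_2$ contributes less than $0.16$. ∎

*Proof of Theorem 1.* We may assume that the right sides are finite. The functional $p\mapsto P_n-\tilde P_n$ annihilates $1$ and $x$, and sends $x^2/2$ to $1/12$. Taylor's formula and $p''(0)=-\int p'''$ give, with $q=2$,

$$P_n-\tilde P_n=\int_0^\infty S_n(y)\,p'''(y)\,dy,\qquad S_n=a_n+\Big[Q_n\mathbf 1_{n\ge j}-\int_n^{n+1}T_y-\frac1{12}\Big].\tag{11}$$

Since $Q_n=\int_n^{n+1}\frac12(x-y)^2dx+\frac1{12}$, the moduli of the brackets sum to at most $j/12+|\tau|^3/6$. The lemma yields $\sum_n|S_n(y)|\le\frac23(1+y)$, proving Eq. (8).

By Eqs. (3) and (7), the functional $P_n-P_n^{(J)}$ sends $e^{Dx}$ to $O(D^{3J})$. It therefore annihilates polynomials of degree at most $q=3J-1$, and by Taylor's formula it suffices to bound its $\ell^1$ norm on $T_y$. Its value on $T_y$ is $a_n$ unless $|n-y|\le q+1$. For those $n$ it differs from $a_n$ by $O((1+y)^{q/3})$. The lemma now gives Eq. (9). ∎

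Equation (11) can be applied to each of several modes in turn. Binning contracts the $L^1$ norm, so for a Schwartz-class multimode Wigner function

$$d\le\frac12\sum_{I\ne\emptyset}\Big(\frac23\Big)^{|I|}\int\prod_{l\in I}(1+x_l)\,\Big|\prod_{l\in I}\partial_l^3\,p\Big|\,d\mathbf x,$$

where $I$ runs over sets of modes.

## III. Similarity of $P_n$ and $\tilde P_n$

### A. Thermal state

Here $p=m^{-1}e^{-x/m}$ with $m=\bar n+\frac12$, and Eq. (8) gives $d\le(m^{-2}+m^{-3})/3$. The order is exact for large $m$, because the two distributions are geometric and their decay constants have relative difference $\sim1/(12m^2)$. The corrected histogram $P^{(J)}$ has error $O(\bar n^{-2J})$.

### B. Squeezed coherent and general Gaussian states

After a rotation, the samples of any Gaussian state have real and imaginary parts $\alpha_\mu=\beta_\mu+\sigma_\mu Z_\mu$, $\mu=1,2$. Here the $Z_\mu$ are independent standard normal variables, $\sigma_1\le\sigma_2$, and $\nu=4\sigma_1\sigma_2\ge1$, with equality for pure states. Define

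$$m=\mathbb EX=|\beta|^2+\sigma_1^2+\sigma_2^2,\qquad \Delta^2=\operatorname{Var}X=\sum_\mu(4\beta_\mu^2\sigma_\mu^2+2\sigma_\mu^4),$$

so that $\Delta^2=\operatorname{Var}\hat n+\frac14$. The error is governed by the single parameter

$$\varepsilon=\frac{\sigma_2/\sigma_1}{\Delta}.$$

**Theorem 2.**

*(a) Every pure Gaussian state satisfies $d\le C\varepsilon$, with $C$ universal.*

*(b) Fix $\sigma_1,\sigma_2$ and put $\sigma_{\rm eff}^2=\sum_\mu\beta_\mu^2\sigma_\mu^2/|\beta|^2$. As $|\beta|\to\infty$,*

$$d\sim\frac{1+4e^{-3/2}}{96\sqrt{2\pi}\,|\beta|\sigma_{\rm eff}^3},\qquad D_B\equiv-\ln\sum_n\sqrt{P_n\tilde P_n}\sim\frac1{12288\,|\beta|^2\sigma_{\rm eff}^6}.$$

*(c) Along any sequence of Gaussian states, pure or mixed, $d\to0$ if and only if $\varepsilon\to0$.*

For pure amplitude-squeezed states, (b) gives a limit $d/\varepsilon\approx0.063$ at every squeezing strength, so the order in (a) is attained. With $\sigma_{1,2}=e^{\mp s}/2$, criterion (c) reads $|\beta|\gg e^{3s}$ for amplitude squeezing and $|\beta|\gg e^s$ for phase squeezing.

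*Proof of (a).* We may assume $\varepsilon=4\sigma_2^2/\Delta\le1$. Regard $X$ as a function of $Z$, let $\mathbf e$ be the direction of its gradient at $Z=0$, and set $h=\partial_{\mathbf e}X$. This function is affine, with $h(0)^2\ge\Delta^2-4\sigma_2^4\ge\frac34\Delta^2$ and slope at most $\varepsilon\Delta/2$. Hence $h\ge\Delta/3$ for $|Z|\le1/\varepsilon$.

Split the standard normal density as $g=g_0+g_1$, with $g_0=g\,\omega(\varepsilon Z)$. Here $\omega$ is a smooth cutoff supported in the unit disc and equal to $1$ on the disc of radius $\frac12$. We treat the two parts separately, using linearity of Eq. (1).

Let $p_0$ be the image of $g_0$ under $X$. Integration by parts shows that $p_0'$ is the image of $\mathcal Vg_0\equiv\partial_{\mathbf e}(g_0/h)$, and likewise for higher derivatives. Since $|\mathcal V^3g_0|\le C\Delta^{-3}(1+|Z|)^3g$, Eq. (8) bounds the contribution of $g_0$ by $C(1+m)/\Delta^3$. This is $O(\varepsilon)$, because $\Delta^2\ge\frac14$ and $\frac12\le m\le4\sigma_2^2\Delta^2+2\sigma_2^2$.

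The part $g_1$ contributes at most $\|g_1\|_1=O(\varepsilon)$ to $\tilde P$ in $\ell^1$. Its contribution to $P$ is at most the trace norm of the operator it represents. A Gaussian unitary turns that operator into the operator $A$ with Wigner function $\frac2\pi e^{-2|\alpha|^2}[1-\omega(2\varepsilon\alpha)]$, and

$$\|A\|_{\rm tr}\le\|(\hat n+\tfrac12)^{-1}\|_{\rm HS}\,\|(\hat n+\tfrac12)A\|_{\rm HS}.$$

The last factor is the $L^2$ norm of a fixed second-order differential operator, with polynomial coefficients, applied to this Gaussian tail. It is therefore also $O(\varepsilon)$. ∎

*Proof of (b).* We have

$$\varphi(k)=\prod_\mu(1-2ik\sigma_\mu^2)^{-1/2}\exp\frac{ik\beta_\mu^2}{1-2ik\sigma_\mu^2},$$

so $|\varphi(k)|\le C(1+|k|)^{-1}e^{-c|\beta|^2k^2/(1+k^2)}$. The probabilities $P_n$ and $\tilde P_n$ are the inverse Fourier transforms, at $n+\frac12$, of $\chi$ on $(-\pi,\pi)$ and of $\varphi(\theta)\sin(\theta/2)/(\theta/2)$ on $\mathbb R$. In both, the range $|\theta|>|\beta|^{-3/4}$ contributes less than any power of $1/|\beta|$.

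Taylor expansion on the remaining range gives the Edgeworth form, uniformly in $t=(n+\frac12-m)/\Delta$:

$$\Delta\cdot P_n=\frac{e^{-t^2/2}}{\sqrt{2\pi}}\Big[1+\sum_{\ell=1}^4|\beta|^{-\ell}R_\ell(t)\Big]+O(|\beta|^{-5}).$$

The same form holds for $\tilde P_n$. The $R_\ell$ are polynomials with bounded coefficients and zero Gaussian mean. By Eq. (6), the logarithms of the two transforms differ by $im\theta^3/12+O(\theta^2+|\beta|^2\theta^4)$. Therefore, for $t^2\le6\ln|\beta|$,

$$\frac{P_n}{\tilde P_n}-1=-\frac m{12\Delta^3}(t^3-3t)+O(|\beta|^{-2}\ln^C|\beta|).$$

Summing the expansions over this window shows that each distribution has mass $O(|\beta|^{-3}\ln^C|\beta|)$ outside it. Consequently, with $Z$ standard normal,

$$d\sim\frac m{24\Delta^3}\,\mathbb E|Z^3-3Z|,\qquad D_B\sim\frac18\Big(\frac m{12\Delta^3}\Big)^2\mathbb E(Z^3-3Z)^2.$$

The expectations are $(2+8e^{-3/2})/\sqrt{2\pi}$ and $6$. Substituting $m\sim|\beta|^2$ and $\Delta\sim2|\beta|\sigma_{\rm eff}$ completes the proof. ∎

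*Proof of sufficiency in (c).* The state is a mixture of pure states with widths $\sigma_\mu/\sqrt\nu$ and random centres $\beta'_\mu=\beta_\mu+\sqrt{1-1/\nu}\,\sigma_\mu Z_\mu$. Let $\varepsilon'$ be their parameter. Convexity and (a) give $d\le\mathbb E\min(1,C\varepsilon')$. With $B=(\sigma_1\beta_1,\sigma_2\beta_2)/\sigma_2^2$ and $B'=(\sigma_1\beta'_1,\sigma_2\beta'_2)/\sigma_2^2$,

$$\varepsilon^{-2}\le\tfrac14\nu^2(1+|B|^2),\qquad1/\varepsilon'\ge\tfrac12\sqrt\nu\,|B'|.$$

If $\varepsilon\to0$, every subsequence has a further subsequence on which $|B|\to\infty$ or $\nu\to\infty$. In the first case, $B'-B$ is bounded in probability. In the second, the second component of $B'$ has a uniformly bounded density. Either way $\varepsilon'\to0$ in probability, so $d\to0$. ∎

## IV. Breakdown of the relationship

### A. Necessity of the Gaussian criterion

We now complete Theorem 2(c). Suppose that $d\to0$ along a sequence with $\varepsilon\ge c$. The formula for $\Delta$ gives

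$$\nu\le C,\qquad|\beta_2|\le C\sigma_2,\qquad|\beta_1|\le C\sigma_2^3.$$

We may take $\beta_1\ge0$ and pass to a subsequence on which $\nu\to\nu_*$, $\beta_2/\sigma_2\to\kappa$ and $\beta_1/\sigma_2^3\to\lambda$. Each of the following three cases leads to a contradiction.

*Case 1: $\sigma_2$ is bounded.* A subsequence converges to a Gaussian state with $P=\tilde P$. For that state, $\sum\tilde P_ne^{tn}$ diverges at $t=1/(2\sigma_2^2)$. On the other hand, $\sum P_nz^n=2(1+z)^{-1}\mathbb Ee^{-\zeta X}$ continues analytically along $[0,e^t]$, because $2\tanh(t/2)<t$. By Pringsheim's theorem this series converges at $z=e^t$, a contradiction.

*Case 2: $\sigma_2\to\infty$ and $\lambda>0$.* The variable $(X-\beta_1^2)/\sigma_2^2$ converges in law to $\frac12\lambda\nu_*Z_1+(\kappa+Z_2)^2$, whose characteristic function $\Phi$ has no zeros. Take $\theta=t/\sigma_2^2$. Then $\sum\tilde P_ne^{i\theta(n+1/2)}=\varphi(\theta)+O(\theta)$, while $[2\tan(\theta/2)-\theta]\beta_1^2\to\lambda^2t^3/12$. The two characteristic functions differ by at most $2d$, so Eq. (6) gives

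$$\liminf d\ge|\Phi(t)|\,|\sin(\lambda^2t^3/24)|.\tag{12}$$

The right side is positive for suitable $t$.

*Case 3: $\sigma_2\to\infty$ and $\lambda=0$.* Here $p$ has a sharp edge at $x=\beta_1^2$, and we build a test sequence that detects it. Put $w=\sigma_1(\sigma_1+2\beta_1)=o(\sigma_2^2)$ and $b=2\beta_1\sigma_1/w\in[0,1]$. We may assume $b\to b_*$. Then

$$U\equiv(X-\beta_1^2)/w=bZ_1+(1-b)Z_1^2+\alpha_2^2/w.$$

Let $\xi=b_*Z_1+(1-b_*)Z_1^2$. For continuous compactly supported $\Psi$, dominated convergence gives

$$\frac{\sigma_2}{\sqrt w}\,\mathbb E\Psi(U)\to\frac{e^{-\kappa^2/2}}{\sqrt{2\pi}}\int\Psi h_*\,du,\qquad h_*(u)=\mathbb E\frac{\mathbf 1_{u>\xi}}{\sqrt{u-\xi}}.\tag{13}$$

Write $A_b(u)=b^2/4+(1-b)u$. There is a $G\in C_c^\infty(0,\infty)$ with $\int(A_{b_*}G')'h_*\ne0$. Otherwise $h_*=c_1+c_2\int du/A_{b_*}$ on $(0,\infty)$ for some real $c_1,c_2$. This is impossible, since $h_*$ is nonzero there and $\int_u^{u+1}h_*\to0$ as $u\to\infty$.

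Set $g(x)=G((x-\beta_1^2)/w)$, so that $(xg')'=\sigma_1^{-2}(A_bG')'$, and define

$$f_n=\frac{\sigma_1^2\sigma_2}{\sqrt w}\int g(x)\,4(x-n-\tfrac12)K_n(x)\,dx.$$

By Eq. (4), Parseval's identity and Eq. (13),

$$\sum P_nf_n=\frac{\sigma_1^2\sigma_2}{\sqrt w}\,\mathbb E\big[(xg')'(X)\big]\tag{14}$$

has a nonzero limit.

Put $t_n=(n+\frac12-\beta_1^2)/\sigma_2^2$. On the support of $g$, $x=w^2A_b/\sigma_1^2$ is comparable to $w^2/\sigma_1^2$. Equation (5) therefore gives

$$|f_n|\le C(\sigma_1\sigma_2)^{5/2}(1+|t_n|)^{3/4}\le C(1+|t_n|).$$

The second moments of $t_n$ under $P$ and $\tilde P$ are bounded. By Cauchy–Schwarz, $\sum(P_n-\tilde P_n)f_n=O(\sqrt d)\to0$. It remains to show that $\sum\tilde P_nf_n\to0$.

The variable $(X-\beta_1^2)/\sigma_2^2$ is $(\beta_2/\sigma_2+Z_2)^2$ plus an independent term tending to zero. Its density therefore converges in $L^1$, and also with weight $1+|t|$ by the moment bound. Up to an arbitrarily small error, we may thus replace $\tilde P_n$ by $\sigma_2^{-2}H(t_n)$ with a fixed $H\in C_c^\infty(0,\infty)$.

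The difference operator in Eq. (4) is symmetric, so we can move it onto $H(t_n)$. The result is $O((\beta_1^2+\sigma_2^2)/\sigma_2^4)$ on $O(\sigma_2^2)$ values of $n$, and zero elsewhere. For these $n$, Eq. (5) gives $|K_n|\le C(\sigma_1/(w\sigma_2))^{1/2}$ on the support of $g$. Hence

$$\sigma_2^{-2}\Big|\sum H(t_n)f_n\Big|\le C\,\frac{\beta_1^2+\sigma_2^2}{\sigma_2^6}\to0.$$

This contradicts the nonzero limit of Eq. (14), and Theorem 2 is proved. ∎

### B. A counterexample to the $n^{-1/2}$ criterion

Consider the amplitude-squeezed states

$$\sigma_{1,2}=e^{\mp s}/2,\qquad\beta_1=e^{3s}/24,\qquad\beta_2=0,\qquad s\to\infty.\tag{15}$$

They satisfy both conditions that Ref. [2] states for squeezed states, namely $|\beta|\gg e^{2s}$ and $|\beta|\sigma_{\rm eff}\gg1$.

They also meet its general criterion, in which $l_{\rm inh}^{-1}=|\partial_r\ln\int W d\phi|$. This is the modulus of the conditional mean of $\partial_r\ln W$ at fixed $r$. Jensen's inequality gives $\mathbb E\,l_{\rm inh}^{-2}\le\sigma_1^{-2}+\sigma_2^{-2}=o(\bar n)$. Thus $\sqrt{\bar n}\,l_{\rm inh}\to\infty$ outside a set of radii of vanishing probability.

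Nevertheless, Eq. (12) with $\lambda=\frac13$ and $t=6$ gives

$$\liminf_{s\to\infty}d\ge145^{-1/4}e^{-1/2}\sin1>0.147.\tag{16}$$

These states have radial width of order $\bar n^{-1/6}$, so the scale found in Theorem 1 cannot be reduced.

## V. Application to arbitrary multimode states

When individual probabilities are not reproduced, one can still ask by how many particles the samples must be moved to obtain the exact statistics. This has an answer for every Wigner-positive state, including entangled and non-Gaussian ones.

**Theorem 3.** *Consider a state of $M$ modes with $W\ge0$ and finite occupations $\bar n_l$. Draw $\boldsymbol\alpha$ from $W$ and let $\tilde N_l=\lfloor|\alpha_l|^2\rfloor$. There is a jointly distributed vector $\mathbf N$, having exactly the joint quantum counting distribution, such that for every mode $l$*

$$\sqrt{\mathbb E(N_l-\tilde N_l)^2}\le r_l\equiv2.2\,(\bar n_l+\tfrac12)^{1/3}+1.\tag{17}$$

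*The exponent $1/3$ is optimal.*

*Proof.* We construct a measurement whose outcome is both a noisy version of $\hat n$ and a noisy version of $|\alpha|^2$.

Adjoin to a mode $\hat a$ two modes $\hat u,\hat v$ in a two-mode squeezed vacuum. In its Wigner distribution, $\delta=v^*-u$ and $\Sigma=(v^*+u)/2$ are independent circular Gaussian variables with $\mathbb E|\delta|^2=\gamma$ and $\mathbb E|\Sigma|^2=1/(4\gamma)$. Define

$$\hat c=\hat a+\hat v^\dagger,\qquad\hat b=\hat c-\hat u,\qquad\hat Y=\hat c^\dagger\hat b+\hat b^\dagger\hat c-\hat c^\dagger\hat c-y_0,$$

with $y_0=3\gamma/4-1/(4\gamma)$. Then $[\hat b,\hat b^\dagger]=1$, while $\hat c$ and $\hat c^\dagger$ commute with each other and with $\hat b$. Thus $\hat Y$ is measured by reading $c$ and then measuring a quadrature of $\hat b$ that depends on $c$.

The operator $e^{it\hat Y}$ is a displacement of $\hat b$ times a phase, both controlled by two commuting quadratures. Its Weyl symbol is therefore exactly $e^{itY}$, where

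$$Y=|\alpha|^2+2\operatorname{Re}(\alpha^*\delta)+\tfrac34|\delta|^2+\operatorname{Re}(\Sigma^*\delta)-|\Sigma|^2-y_0.$$

The law of $Y$ given $\alpha$ depends only on $x=|\alpha|^2$. Call it $S(dy|x)$. The four noise terms are uncorrelated, so it has mean $x$ and variance

$$V(x)=2\gamma x+\frac1{16\gamma^2}+\frac18+\frac{9\gamma^2}{16}.$$

Averaging over the ancillas leaves a positive operator-valued measure on $\hat a$ with rotation-invariant symbol. It is therefore diagonal in the Fock basis, and equals $\sum_nT(dy|n)|n\rangle\langle n|$ for a probability kernel $T$ satisfying

$$\int e^{ity}\,T(dy|n)=\int_0^\infty K_n(x)\int e^{ity}\,S(dy|x)\,dx.$$

Differentiating at $t=0$ shows that $T(\cdot|n)$ has mean $n+\frac12$ and variance $V(n+\frac12)+\frac14$.

Apply this measurement to every mode, with parameters $\gamma_l$. The joint law of the outcome $\mathbf Y$ arises in two ways: by applying $\prod_lS_l$ to the Wigner intensities, or by applying $\prod_lT_l$ to the true counts. Generate $\mathbf Y$ from $\boldsymbol\alpha$ in the first way. Then draw $\mathbf N$ from its conditional law given $\mathbf Y$ in the second. The vector $\mathbf N$ has the true counting distribution.

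With $m_l=\bar n_l+\frac12$, the triangle inequality through $Y_l$ and $|\alpha_l|^2$ gives

$$\sqrt{\mathbb E(N_l-\tilde N_l)^2}\le\sqrt{V(m_l)+\tfrac14}+\sqrt{V(m_l)}+\tfrac12.$$

Choosing $\gamma_l=(16m_l)^{-1/3}\le\frac12$ makes $V(m_l)\le3(m_l^2/16)^{1/3}+17/64$, and Eq. (17) follows.

For optimality, note that every pairing satisfies

$$|\theta|\,\mathbb E|N-\tilde N|\ge\big|\mathbb Ee^{i\theta N}-\mathbb Ee^{i\theta\tilde N}\big|.$$

For the states (15) and $\theta=6/\sigma_2^2$, the calculation behind Eq. (16) shows that the right side eventually exceeds $0.294$. Since $\sigma_2^2\sim(9\bar n)^{1/3}$, every pairing has $\mathbb E|N-\tilde N|\ge0.1\,\bar n^{1/3}$ for large $s$. ∎

The bound (17) does not depend on $M$. Any function of the counts with Lipschitz constants $L_l$ is therefore reproduced in the mean to within $\sum_lL_lr_l$.

The theorem also controls the full statistics seen by imperfect detectors. Suppose they add independent Gaussian noise of widths $w_l$. Two unit Gaussians whose centres are a distance $h$ apart have total variation distance at most $h/\sqrt{2\pi}$. The joint detector statistics predicted from the binned samples therefore have total variation error at most

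$$\Big(\sum_l\frac{r_l^2}{2\pi w_l^2}\Big)^{1/2}.$$

For a fixed number of modes this vanishes whenever $w_l\gg(\bar n_l+1)^{1/3}$, which includes detectors resolving well below shot noise.

## VI. Conclusion

The accuracy of binned Wigner samples is set by the scale $n^{1/3}$ in particle number, or $n^{-1/6}$ in amplitude. Smoothness on larger scales guarantees agreement in total variation, and finite differences of the histogram then raise the accuracy to any order. For Gaussian states, the condition $\Delta\gg\sigma_2/\sigma_1$ is necessary and sufficient. With no smoothness at all, the samples still match the exact joint counts to $O(n^{1/3})$ particles per mode.

These bounds concern the binning step, and do not include finite-sample noise or errors from truncating the dynamics. Applied to a truncated Wigner ensemble, Theorem 1 compares binning with the Laguerre formula (1) on that same ensemble. Theorem 3 requires the Wigner function of a physical state. We do not claim that the numerical constants in Eqs. (8) and (17) are optimal.
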